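\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,mathrsfs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathscr{A}_a}
\newcommand{\AR}{\mathscr{A{\!}R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\Sing}{\mathrm{Sing}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Arc-analytic extensions with prescribed non-analyticity locus}
\author{Claude}
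\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the pairs of arc-symmetric semialgebraic sets $X,Z$ in $\R^n$ such that every arc-analytic semialgebraic function on $X$ which is analytic off $Z$ has an arc-analytic semialgebraic extension to $\R^n$ which is analytic off $Z$. We also give a criterion for a single function. This settles a problem of Adamus and Seyedinejad.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A semialgebraic arc-analytic function on a manifold is analytic at most points, and the set of remaining points is one of its basic invariants. This article is concerned with the behaviour of that set under extension.

Recall that a function on $X\subset\R^n$ is \emph{arc-analytic} if it is analytic along each real analytic arc in $X$. A semialgebraic set is \emph{arc-symmetric} if it contains every analytic arc of which it contains one half. Kurdyka \cite{Ku} showed that these sets are the closed sets of a noetherian topology, and we call them \emph{$\AR$-closed}. We write $\A(X)$ for the ring of arc-analytic semialgebraic functions on an $\AR$-closed set $X$. For $F\in\A(\R^n)$, let $S(F)$ be the set of points at which $F$ is not analytic. It is $\AR$-closed, of dimension at most $n-2$ (see \cite{BM}, \cite{KP}).

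Adamus and Seyedinejad \cite[Thm.\,1]{AS2} proved that every $f\in\A(X)$ is the restriction of some $F\in\A(\R^n)$. We call any such $F$ an \emph{extension} of $f$. Let $\Reg_d(X)$ be the set of points near which $X$ is a $d$-dimensional analytic manifold, let $k=\dim X$, and let $S(f)$ be the set of points of $\Reg_k(X)$ at which $f$ is not analytic. The extension constructed in \cite{AS2} is analytic outside the algebraic set
\[
\Sing(\overline{X}^\Zar)\cup\overline{S(f)\cup\Reg_{<k}(X)}^{\Zar},
\]
which need not be contained in $X$. Problem~1 of that paper asks whether one can achieve $S(F)=S(f)$.

To take the singular points into account, denote by $S_X(f)$ the set of points of $X$ at which $f$ is not the restriction of an analytic germ on $\R^n$. Thus $S(f)=S_X(f)\cap\Reg_k(X)$, and $S_X(f)\subset S(F)$ for every extension $F$. We shall show that two properties of $X$ decide whether further points of non-analyticity can be avoided.
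\medskip

The first is classical: $X$ is \emph{coherent} at a point if the sheaf of analytic germs vanishing on $X$ is finitely generated in a neighbourhood of that point.

The second concerns arcs, by which we mean from now on germs at $0\in\R$ of analytic maps. An arc is \emph{primitive} if it is not of the form $\gamma\circ\varphi$ with $\gamma,\varphi$ analytic and $\varphi(0)=\varphi'(0)=0$. An arc $\gamma$ \emph{crosses} a set $Z$ if $\gamma(0)\in Z$ and $\gamma(t)\notin Z$ for $t\neq0$. Let $Y_d$ be the Zariski closure of $\Reg_d(X)$, let $V_d$ be its normalization (an affine variety over $\R$), and let $V=\bigsqcup_dV_d$. The set
\[
R_d=\Reg_d(X)\setminus\Sing(Y_d)
\]
can be regarded as an open subset of $V_d(\R)$. Let $X^\nu$ be the closure of $\bigsqcup_d R_d$ in $V(\R)$. It maps onto $X$, and its points represent the local branches of $X$. Fix a resolution of singularities $\rho:\widetilde V\to V$ which is an isomorphism over the smooth locus. For an arc $\beta$ in $X^\nu$, set
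\[
D(\beta)=\{j\geq1:\ \beta(t^j)\text{ or }\beta(-t^j)\text{ lifts to an arc in }\widetilde V(\R)\}.
\]
We say that $X$ has \emph{index one} along an arc $\gamma$ in $X$ if every continuous lifting of $\gamma|_{t>0}$ to $X^\nu$ extends to an arc $\beta$ in $X^\nu$ with $\gcd D(\beta)=1$.

\begin{theorem}
\label{thm:main}
For $\AR$-closed sets $X$ and $Z$ in $\R^n$, the following are equivalent:
\begin{itemize}
\item[(i)] Every $f\in\A(X)$ with $S_X(f)\subset Z$ has an extension $F$ with $S(F)\subset Z$.
\item[(ii)] $X$ is coherent at every point outside $Z$, and has index one along every primitive arc in $X$ that crosses $Z$.
\end{itemize}
If these conditions hold, $X\neq\R^n$ and $\dim Z\leq n-2$, then $F$ can be chosen with $S(F)=Z$.
\end{theorem}

It follows that the problem of \cite{AS2} has a positive answer for Nash manifolds (Corollary~\ref{cor:optimal}). For an arbitrary $X$, one can arrange that $S(F)\subset X$ and that $S(F)$ agrees with $S(f)$ outside a set of dimension less than $k$ which depends only on $X$ (Corollary~\ref{cor:general}). In general, however, the answer is negative, even on $\Reg_k(X)$ and even for a surface which is an analytic manifold except at one point (Example~\ref{ex:surface}). Theorem~\ref{thm:single} describes all the sets $S(F)$ that occur for a given function $f$, with no hypothesis on the singularities of $X$.

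\begin{remark}
Theorem~\ref{thm:main} joins two known results. For $Z=\R^n$, condition (ii) is empty and one recovers \cite[Thm.\,1]{AS2}, which is used in our proof. For $Z=\varnothing$, there are no crossing arcs. Then (ii)$\Rightarrow$(i) is the extension theorem for coherent Nash sets, which comes from the work of Coste, Ruiz and Shiota (see \cite{CRS}, \cite{CS}), and the converse is due to Fernando and Ghiloni \cite{FG}. The index condition is invisible in both of these cases. A generalization of \cite{AS2} in another direction, to ambient sets defined by weak inequalities, is given in \cite{AACV}.
\end{remark}

Section~\ref{sec:prelim} collects the tools. In Section~\ref{sec:separation}, we prove selection and separation theorems for Nash functions on $\R^n\setminus Z$ which are meromorphic along the arcs crossing $Z$. Section~\ref{sec:single} deals with a single function. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:applications} contains applications and examples.

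\section{Preliminaries}
\label{sec:prelim}

\subsection{$\AR$-closed sets and arcs}

We use the following facts from \cite{Ku}. The $\AR$-closed sets are closed, and the elements of $\A(X)$ are continuous. Every $\AR$-closed set has finitely many $\AR$-irreducible components. A proper $\AR$-closed subset of an $\AR$-irreducible set, or of a connected Nash manifold, has smaller dimension. By \cite[Thm.\,3.1]{KP}, the non-analyticity locus of an arc-analytic semialgebraic function on a Nash manifold is arc-symmetric.

Throughout, $Z\subset\R^n$ is $\AR$-closed and $U=\R^n\setminus Z$. An arc with $\gamma(0)\in Z$ either lies in $Z$ or crosses $Z$. Every non-constant arc has the form $\gamma\circ\varphi$ with $\gamma$ primitive, and a primitive arc becomes an immersion after finitely many blowings-up of points. We denote by $K$ the field of convergent real Laurent series in $t$, and by $\Oo_x$ the ring of analytic germs at $x\in\R^n$.

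\subsection{Approximation theorems}

We shall need two theorems of Efroymson (\cite{E}, \cite[Thms.\,8.8.4 and 8.9.12]{BCR}). Let $M$ be a Nash manifold.
\begin{itemize}
\item[(E1)] If $w$ and $\eps>0$ are continuous semialgebraic functions on $M$, there is a Nash function $\Psi$ on $M$ with $|\Psi-w|<\eps$.
\item[(E2)] If $H$ is Nash on $M$ and $w$ is Nash on an open semialgebraic neighbourhood of $H^{-1}(0)$, there is a Nash function $\Psi$ on $M$ such that, near $H^{-1}(0)$, the difference $\Psi-w$ is $H$ times a Nash function.
\end{itemize}
We also need the closed image theorem of Moret-Bailly \cite[Thm.\,1.3]{MB}: if $W\to W'$ is a proper morphism of schemes of finite type over a henselian valued field $L$ of characteristic zero, then the image of $W(L)$ is closed in $W'(L)$ for the valuation topology.

\subsection{Normalization and coherence}
\label{sub:normal}

For a finite $\R[x]$-algebra $B$ and $V=\Spec B$, we write $\nu:V(\C)\to\C^n$ for the associated finite map, and we set $T=\nu^{-1}(U)$. Thus $T$ consists of complex points lying over real points. Tensor products are taken over $\R[x]$. If $\Oo_{V,a}$ is the ring of holomorphic germs on $V$ at $a$, then
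\begin{equation}
\label{eq:product}
(B\otimes\Oo_x)\otimes_\R\C=\prod_{\nu(a)=x}\Oo_{V,a}\qquad(x\in\R^n).
\end{equation}

Now let $V=\bigsqcup V_d$ be as in the Introduction, with $V_d=\Spec B_d$. The sets $R_d$ are disjoint and open in $X$, and their union is dense. Since $V(\C)$ is normal, its connected open subsets are irreducible. This gives an \emph{identity principle}: a holomorphic germ at a point of $X^\nu\cap V_d$ which vanishes on $R_d$ is zero. Let $\I_x\subset\Oo_x$ be the ideal of $X$, and let $\pp_a$ be the kernel of $\Oo_x\to\Oo_{V,a}$. By the identity principle,
\begin{equation}
\label{eq:ideal}
\I_x=\bigcap\{\pp_a:\ a\in X^\nu,\ \nu(a)=x\}.
\end{equation}
The ring of Nash germs at $x$ is henselian, so the idempotents of $B\otimes\Oo_x$ are defined over it. As $\Oo_x$ is flat over that ring, \eqref{eq:ideal} shows that $\I_x$ is generated by Nash germs.

Let $\Gamma_a$ be the image under $\nu$ of the germ of $V(\C)$ at $a$. The points of $V_d(\C)$ over $x$ give distinct irreducible germs $\Gamma_a$ of dimension $d$. Hence, for such a point $a$, \eqref{eq:ideal} yields
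\begin{equation}
\label{eq:alternative}
\I_x\subset\pp_a\ \Longrightarrow\ a\in X^\nu,\text{ or }\Gamma_a\subset\Gamma_{a'}\text{ for some }a'\in X^\nu\cap V_{d'},\ d'>d.
\end{equation}
The next lemma is a form of Cartan's classical criterion of coherence.

\begin{lemma}
\label{lem:coherent}
$X$ is coherent at every point of $U$ if and only if $X^\nu\cap T$ is open in $T$. In that case, for $a\in X^\nu\cap T$, the germ $\Gamma_a$ is an irreducible component of the complexification of $X_{\nu(a)}$.
\end{lemma}

\begin{proof}
Let $x\in U$. The preimage of a small complex neighbourhood of $x$ is a disjoint union of small neighbourhoods $N_a$ of the points $a\in\nu^{-1}(x)$. If the closed subset $X^\nu\cap T$ of $T$ is open, then by \eqref{eq:ideal} the sheaf $\I\otimes_\R\C$ is, near $x$, the restriction of the ideal sheaf of the complex analytic set $\bigcup_{a\in X^\nu}\nu(N_a)$. It is therefore coherent.

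Conversely, let $\Gamma$ be the complex analytic set defined by generators of $\I$ near $x$, and let $a\in X^\nu\cap V_d$ lie over $x$. Then $\nu(N_a)\subset\Gamma$. Every neighbourhood of $a$ meets $R_d$, and $\Gamma$ has dimension $d$ at the points of $R_d$. So $\Gamma_a$ is a component of $\Gamma_x$, and $\nu(N_a)$ meets the components of higher dimension in a set of dimension less than $d$. By \eqref{eq:alternative}, $N_a\cap T\subset X^\nu$.
\end{proof}

\subsection{Functions meromorphic at $Z$}

A semialgebraic map $s:U\to\R^m$, not necessarily continuous, will be called \emph{meromorphic at $Z$} if $s\circ\gamma\in K^m$ for every arc $\gamma$ that crosses $Z$. It is enough to test primitive arcs. This is a variant of the arc-meromorphic maps of \cite{KP}. Let $\M=\M(U)$ be the ring of Nash functions on $U$ which are meromorphic at $Z$. Since a bounded element of $K$ is analytic, we have the following.
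\begin{itemize}
\item[(M1)] An element of $\M$ without zeros is a unit. If $u\in\M^m$ maps bounded sets into compact subsets of the domain of a Nash function $\Psi$, then $\Psi\circ u\in\M$.
\item[(M2)] A continuous function $F$ on $\R^n$ belongs to $\A(\R^n)$ and satisfies $S(F)\subset Z$ if and only if $F|_U\in\M$ and $F|_Z\in\A(Z)$.
\end{itemize}

\begin{lemma}
\label{lem:generic}
Let $g$ be a Nash function on an open semialgebraic subset $\Omega$ of a Nash manifold $M$, and let $\Sigma\subset M$ be semialgebraic and nowhere dense. Let $\gamma$ be an arc in $M$ with $\gamma(t)\in\Omega$ for $t\neq0$. Suppose that $g\circ\eta\in K$ for every arc $\eta$ with $\eta(0)=\gamma(0)$ and $\eta(t)\in\Omega\setminus\Sigma$ for $t\neq0$. Then $g\circ\gamma\in K$.
\end{lemma}

\begin{proof}
Work in a Nash chart. By the {\L}ojasiewicz inequality there is $c$ such that, for small $t\neq0$, the ball of radius $|t|^c$ about $\gamma(t)$ lies in $\Omega$ and $|\nabla g|\leq|t|^{-c}$ on it. For an integer $N>c$ and a generic vector $v$, the arc $\eta(t)=\gamma(t)+t^Nv$ is not contained in the Zariski closure of $\Sigma$. Hence $g\circ\eta\in K$, and $g\circ\gamma-g\circ\eta=O(|t|^{N-c})$. As $N$ is arbitrary, the Puiseux expansions of $g\circ\gamma$ for $t>0$ and for $t<0$ are one and the same Laurent series.
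\end{proof}

The following adapts the description of Nash functions by Artin and Mazur \cite{AM}.

\begin{lemma}
\label{lem:etale}
\begin{itemize}
\item[(1)] Every finite subset of $\M$ lies in a finitely generated $\R[x]$-algebra $C\subset\M$ which is \'etale over $\R[x]$ at the ideal $\sigma(x)=\{c\in C:c(x)=0\}$, for each $x\in U$.
\item[(2)] A finite system of linear equations over $\M$ which is solvable in $\Oo_x$ for each $x\in U$ is solvable in $\M$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Let $C_0$ be the $\R[x]$-algebra generated by the given set. It is reduced, and its minimal primes are the kernels of the restrictions to the connected components of $U$, all with quotients of dimension $n$. Rings of Nash functions are normal, so the normalization $C$ of $C_0$ consists of Nash functions on $U$. Each of them is a quotient of elements of $\M$ whose denominator has a nowhere dense zero set. Thus $C\subset\M$, by Lemma~\ref{lem:generic}. The completion of $C$ at $\sigma(x)$ is an $n$-dimensional domain, and Taylor expansion maps it onto the ring of formal power series at $x$. This surjection must be an isomorphism, which proves (1).

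(2) Write the system as $Ly=b$, and let $C$ contain its coefficients. The map $C_{\sigma(x)}\to\Oo_x$ is faithfully flat. Hence the ideal of those $c\in C$ for which $Ly=cb$ is solvable in $C$ lies in no $\sigma(x)$. The sum of the squares of its generators belongs to it and is a unit of $\M$.
\end{proof}

\subsection{Saturated sets}

Let $B$ be any finite $\R[x]$-algebra, with $V,\nu,T$ as in \S\,\ref{sub:normal}. A \emph{Puiseux lifting} of an arc $\gamma$ is a holomorphic germ $\beta:(\C,0)\to V(\C)$ with $\nu(\beta(s))=\gamma(s^j)$ for some $j\geq1$. Its \emph{rays} are its restrictions to the $2j$ open half-lines on which $s^j$ is real. If $\gamma$ crosses $Z$, the rays lie in $T$.

We call $E\subset T$ \emph{saturated} if it is a union of connected components of $T$, is invariant under conjugation, and contains either all or none of the rays of each Puiseux lifting of a primitive arc crossing $Z$. Saturated sets are semialgebraic and finite in number, and they are stable under intersections and complements.

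An element $b\in B\otimes\M$ has a germ $b_a\in\Oo_{V,a}$ at each $a\in T$.

\begin{lemma}
\label{lem:continuation}
Let $B$ be normal, and let $b,c\in B\otimes\M$.
\begin{itemize}
\item[(1)] The set $\{a\in T:b_a=0\}$ is saturated.
\item[(2)] Let $\beta$ be an arc in $V(\R)$ such that $\nu\circ\beta$ crosses $Z$. Suppose that $c_{\beta(t)}\neq0$ and that $b/c$ is holomorphic at $\beta(t)$, for $t\neq0$. Then $(b/c)\circ\beta\in K$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $C$ as in Lemma~\ref{lem:etale}, such that $b$ and $c$ come from $B\otimes C$. Let $W$ be the \'etale locus of $\Spec C$ over $\mathbb{A}^n$. Then $V'=V\times_{\mathbb{A}^n}W$ is \'etale over $V$, hence normal, and $\iota(a)=(a,\sigma(\nu(a)))$ is a continuous section over $T$. We have $b_a=0$ if and only if $b$ vanishes on the connected component of $V'(\C)$ through $\iota(a)$. Thus the set in (1) is open and closed, and it is clearly invariant under conjugation.

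Let $\beta$ be a Puiseux lifting of a crossing arc. Since $C\subset\M$, the map $\iota\circ\beta$, defined on the rays, extends to a map of a punctured disc into $V'(\C)$ with meromorphic coordinates. So all the rays go to one component, which proves (1).

In (2), fix a small $t_0>0$. The rational function $b/c$ on that component is holomorphic, hence regular, at $\iota(\beta(t_0))$. It thus equals $P/Q$, with $P,Q\in(B\otimes C)\otimes_\R\C$ and $Q(\iota(\beta(t_0)))\neq0$. Both $P$ and $Q$ are meromorphic along $\iota\circ\beta$, and (2) follows.
\end{proof}

\section{Selection and separation}
\label{sec:separation}

An \emph{equation} of $Z$ is a function $h\in\A(\R^n)$ with $h^{-1}(0)=Z$ and $S(h)\subset Z$. Until Proposition~\ref{prop:equation}, which shows that one always exists, we assume that $Z$ has an equation $h$.

A \emph{gauge} is a positive continuous semialgebraic function on $U$. A positive semialgebraic function $\varphi$ on a non-empty closed subset of $U$, if locally bounded away from zero, dominates a gauge, namely $\inf_y(\varphi(y)+|x-y|)$. By \cite[Props.\,2.6.2 and 2.6.4]{BCR}, every gauge in turn dominates a function
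\begin{equation}
\label{eq:small}
\delta=c\,h^{2N}(1+|x|^2)^{-N'}\in\M,\qquad c>0.
\end{equation}
Thus $\M$ has arbitrarily small positive elements. The cut-off in the next lemma is modelled on the one used by Koll\'ar and Nowak \cite{KN}.

\begin{lemma}
\label{lem:cutoff}
Let $g\in\M$ and $u\in\M^m$, and let $R$ be a gauge with $|u|<R$ on $g^{-1}(0)$. Then there is $u'\in\M^m$ with $u'=u$ on $g^{-1}(0)$ and $|u'|<R$ on $U$.
\end{lemma}

\begin{proof}
Take $u'=u\delta/(\delta+g^2)$, where $\delta\in\M$ is positive and less than $g^2R/|u|$ on the closed set $\{|u|\geq R\}$.
\end{proof}

The argument with fractional power series in the following proof goes back to Parusi\'nski \cite{P}; see also \cite[\S\,4]{KP}.

\begin{lemma}
\label{lem:approx}
Let $s:U\to\R^m$ be meromorphic at $Z$, and let $Y\subset\R^n$ be a non-empty algebraic set. There is a polynomial $q$, not identically zero on $Y$, such that the restriction of $s$ to $(Y\cap U)\setminus q^{-1}(0)$ is continuous, and such that for every gauge $\eps$ some $u\in\M^m$ satisfies $|u-qs|<\eps$ on $Y\cap U$.
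\end{lemma}

\begin{proof}
We may multiply $q$ and $u$ by a polynomial, in particular by one that vanishes on all but one of the components of $Y$. We may therefore assume that $Y$ is irreducible and $m=1$. The case of a point is trivial, so let $r=\dim Y>0$. Extend $s$ by zero on $Z$. Then $s$ is meromorphic along every arc with $\gamma(0)\in Z$, and so is $h$.

As $s$ and $h$ are semialgebraic, there is a polynomial $c\not\equiv0$ on $Y$ with the following property. Off a proper algebraic subset of $Y$, the functions $cs$ and $ch$ are continuous roots of a monic polynomial $P\in\R[x][\lambda]$, whose discriminant $\Delta$ is not identically zero on $Y$. Let $q_0$ be a multiple of $c\Delta$ which vanishes on that subset and on $\Sing(Y)$, but not on all of $Y$. Set $Y^\circ=Y\setminus q_0^{-1}(0)$. By \cite{Hi}, there are a nonsingular algebraic set $M\subset\R^l$ and a proper regular map $\pi:M\to Y$, biregular over $Y^\circ$, such that $q_0\circ\pi$ has normal crossings.

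We claim that the restriction of $(cs)\circ\pi$ to $\pi^{-1}(Y^\circ)$ extends analytically near each point of $\pi^{-1}(Z)$. Choose coordinates $y_1,\dots,y_r$ centred at such a point, in which $q_0\circ\pi$ is a monomial times a unit. Then so are $\Delta\circ\pi$ and $c\circ\pi$. By the Abhyankar--Jung theorem, on the positive orthant $(cs)\circ\pi$ is a convergent fractional power series $\sum a_\alpha y^\alpha$. The function $(cs)\circ\pi$ is meromorphic along the arcs $y_i=b_it^{j_i}$, for all $b_i>0$ and all positive integers $j_i$. Varying $b$, we see that $a_\alpha\neq0$ implies $j\cdot\alpha\in\Z$ for every $j$. Hence the series is an ordinary power series. It agrees with $(cs)\circ\pi$ along these arcs for $t<0$ as well, and so at some point of each orthant. On an orthant both are continuous roots of $P$, whose roots are distinct there, so they coincide. This proves the claim.

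The same argument applies to $ch$. The continuous function $H=h\circ\pi$ is thus, near $\pi^{-1}(Z)$, locally the quotient of an analytic function by a monomial. It follows that $H$ is Nash on $M$. The function $w=(q_0cs)\circ\pi$ is continuous on $M$, because the roots of $P$ are locally bounded, and it is Nash near $H^{-1}(0)$.

Let $\delta$ be as in \eqref{eq:small}. By (E2), $w=\Psi_0+H^{2N}\kappa$, with $\Psi_0$ Nash and $\kappa$ continuous semialgebraic on $M$. Applying (E1) to $\kappa$, we find a Nash function $\Psi$ on $M$ with $|\Psi-w|\leq\delta\circ\pi$. Using a tubular neighbourhood of $M$ and (E2), extend $\Psi$ to a Nash function on $\R^l$.

Write the inverse of $\pi$ over $Y^\circ$ as $\Phi=p/q_1$, where $p$ is a polynomial map and $q_1$ is a polynomial with $Y\cap q_1^{-1}(0)=Y\setminus Y^\circ$. Since $\pi$ is proper, $|\Phi|<R$ for some positive polynomial $R$. Given a positive $\tau\in\M$, Lemma~\ref{lem:cutoff} provides $\Phi_\tau\in\M^l$ with
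\[
\Phi_\tau=\frac{pq_1}{q_1^2+\tau^2}\ \text{ on }Y\cap U,\qquad|\Phi_\tau|<R\ \text{ on }U.
\]
Set $q=q_1q_0c$, which does not depend on $\delta$ or $\tau$, and $u=q_1\cdot(\Psi\circ\Phi_\tau)$. By (M1), $u\in\M$. Both $u$ and $qs$ vanish on $(Y\setminus Y^\circ)\cap U$. If $\Lambda(x)$ is the maximum of $|\nabla\Psi|$ on the closed ball of radius $R(x)$ about $0$, then on $Y^\circ\cap U$
\[
|u-qs|\leq\Lambda R\,\frac{|q_1|\tau^2}{q_1^2+\tau^2}+|q_1|\delta\leq\Lambda R\tau+|q_1|\delta.
\]
This is less than $\eps$ if we choose first $\delta$ and then $\tau$ small enough.
\end{proof}

We can now prove an analogue of Michael's selection theorem \cite{Mi}.

\begin{proposition}
\label{prop:selection}
Let $\Omega\subset U\times\R^m$ be an open semialgebraic set with convex fibres $\Omega_x$. If $\Omega$ contains the graph of a map $s$ which is meromorphic at $Z$, then it contains the graph of an element of $\M^m$.
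\end{proposition}

\begin{proof}
We show by noetherian induction on the algebraic set $Y\subset\R^n$ that some $a\in\M^m$ satisfies $a(x)\in\Omega_x$ for all $x\in Y\cap U$. Let $Y\neq\varnothing$, take $q$ from Lemma~\ref{lem:approx}, and let $a'$ be a solution for $Y\cap q^{-1}(0)$. For a positive $\tau\in\M$, set
\[
a^*=\frac{\tau^2a'+q^2s}{\tau^2+q^2}.
\]
This map is continuous on $Y\cap U$, since $qs$ is there a uniform limit of continuous maps. Wherever $a'(x)\in\Omega_x$, we have $a^*(x)\in\Omega_x$ by convexity. The other points of $Y\cap U$ form a closed subset of $U$, on which $q\neq0$, $s$ is continuous, and $|a^*-s|\leq\tau^2|a'-s|/q^2$. So, for small $\tau$, we have $a^*(x)\in\Omega_x$ there too. As $\Omega$ is open, $a=(\tau^2a'+qu)/(\tau^2+q^2)$ is a solution for $Y$ once $u\in\M^m$ is close enough to $qs$ on $Y\cap U$.
\end{proof}

For $Z=\varnothing$, the next result is a form of the separation theorem for Nash functions; see the survey \cite{CRS}.

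\begin{proposition}
\label{prop:separation}
Let $B$ be a finite $\R[x]$-algebra, and let $E\subset T$ be saturated. There is an idempotent $e\in B\otimes\M$ which equals $1$ on $E$ and $0$ on $T\setminus E$. Moreover, $\nu(E)=g^{-1}(0)$ for some $g\in\M$.
\end{proposition}

\begin{proof}
Present $B$ as the cokernel of a polynomial matrix $r:\R[x]^l\to\R[x]^m$, and lift its multiplication to a bilinear map $\mu$ on $\R[x]^m$. Give the fibre algebra $B(x)=\R^m/\mathrm{im}\,r(x)$ the quotient norm $\|\cdot\|$. Choose a polynomial $\Lambda\geq1$ with $|\mu_x(a,b)|\leq\Lambda(x)|a||b|$. Then multiplication by $\xi\in B(x)$ has norm at most $\Lambda(x)\|\xi\|$. The same number bounds the values of $\xi$ on $\nu^{-1}(x)$, because they are eigenvalues of this multiplication.

For $x\in U$, let $e_x\in B(x)$ be the idempotent which equals $1$ exactly on $E\cap\nu^{-1}(x)$, and let $s(x)\in\R^m$ be its shortest representative. The map $s$ is semialgebraic, and we claim that it is meromorphic at $Z$.

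Let $\gamma$ be a primitive crossing arc. It makes $K$ an $\R[x]$-algebra, and $B\otimes K$ is a finite product of local $K$-algebras. By the Puiseux theorem, the geometric points of $B\otimes K$ are Puiseux liftings of $\gamma$, and their rays exhaust the fibres $\nu^{-1}(\gamma(t))$ for small $t\neq0$. Two geometric points of the same factor differ by a rotation of the parameter and possibly by conjugation. Since $E$ is saturated, the rays belonging to one factor are all in $E$ or all outside $E$. Hence some idempotent of $B\otimes K$, represented by $v\in K^m$, specializes to $e_{\gamma(t)}$ for all small $t\neq0$. As $K$ is formally real, the Moore--Penrose inverse $r^+$ of $r\circ\gamma$ exists over $K$. It commutes with specialization, so $s\circ\gamma=v-(r\circ\gamma)r^+v\in K^m$, as claimed.

By \eqref{eq:product}, and because $E$ is open and closed, $e_x$ has locally a representative which is analytic in $x$. Thus $\|e_x\|$ is locally bounded, and $(x,a)\mapsto\|[a]-e_x\|$ is upper semicontinuous. For any gauge $\eps$, Proposition~\ref{prop:selection} now gives $a\in\M^m$ whose class $\xi\in B\otimes\M$ satisfies $\|\xi(x)-e_x\|<\eps(x)$. Put $\eta=\xi^2-\xi$. For small $\eps$ we have, on $U$,
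\[
\Lambda\|\xi(x)-e_x\|<\tfrac14,\qquad\Lambda\|\eta(x)\|<\tfrac18.
\]
Apply Proposition~\ref{prop:selection} again, to the set of $(x,\varphi)\in U\times\R^l$ with $\Lambda|\mu(a,a)-a-r\varphi|<1/8$. It contains the graph of $r^+(\mu(a,a)-a)$, which is meromorphic at $Z$. We find that $\eta$ has a representative $b\in\M^m$ with $\Lambda|b|<1/8$.

The matrix $\mu(b,\cdot)$ has norm less than $1/8$ and induces multiplication by $\eta$. So its characteristic polynomial $P\in\M[\lambda]$ satisfies $P(\eta)=0$, and has at each point all its roots in the disc $|\lambda|\leq1/8$. Let $Q$ be the remainder of $(1+4\lambda)^{-1/2}$ upon division by $P$. On the open set of monic polynomials with roots in $|\lambda|<1/4$, the coefficients of this remainder are Nash functions of the coefficients of the divisor. Hence $Q\in\M[\lambda]$, by (M1). We have $Q(\eta)^2(1+4\eta)=1$ and $(2\xi-1)^2=1+4\eta$, so
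\[
e=\tfrac12+(\xi-\tfrac12)\,Q(\eta)
\]
is an idempotent. Its value at a point of $T$ is $1$ or $0$ according as $2\xi-1$ has positive or negative real part there, that is, according as the point is in $E$ or not.

Finally, let $g$ be the sum of the squares of the $m\times m$ minors of a presentation matrix of $(B\otimes\M)/(1-e)$ on the given $m$ generators. Then $g(x)=0$ if and only if $e_x\neq0$.
\end{proof}

The following strengthens the theorem of \cite{AS1} that $\AR$-closed sets are zero loci of arc-analytic functions.

\begin{proposition}
\label{prop:equation}
Every $\AR$-closed set $Z$ has an equation $h$. If $Y=\overline{Z}^\Zar$, then $h$ can be chosen analytic outside the Zariski closure $\Sigma$ of $Z\cap\overline{Y\setminus Z}$. In particular, $\dim S(h)<\dim Z$ when $Z\neq\varnothing$.
\end{proposition}

\begin{proof}
For $Z=\varnothing$, take $h=1$. Otherwise $\dim\Sigma<\dim Z$, so by induction $Z'=Z\cap\Sigma$ has an equation $h'$. We apply Proposition~\ref{prop:separation} with $Z'$ in place of $Z$, taking for $B$ the ring of polynomial functions on $Y$. Then $T=Y\setminus Z'$. The set $Z\setminus Z'$ is open and closed in $T$, and it is saturated because $Z$ is arc-symmetric. It is thus the zero set of some $g\in\M(\R^n\setminus Z')$. By (M2), the function $h=h'g/(1+g^2)$, extended by zero on $Z'$, has the required properties.
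\end{proof}

\section{Extension of a single function}
\label{sec:single}

Let $f\in\A(X)$, and let $R_d^f$ be the open dense subset of $R_d$ on which $f$ is Nash. Consider the algebra of functions on $R_d^f$ generated by $f$ and the coordinates, and let $B_d^f$ be the integral closure of $\R[x]$ in its total ring of fractions. This is a normal finite $\R[x]$-algebra containing $B_d$, and it consists of Nash functions on $R_d^f$. Put $B^f=\prod B_d^f$ and $V^f=\Spec B^f$, and let $T^f\subset V^f(\C)$ be the preimage of $U$.

Evaluation embeds each $R_d^f$ in $V^f(\R)$. Let $X^f$ be the closure of the union of the images. Then $\nu(X^f)=X$, and the identity principle holds at the points of $X^f$. The function $f$ defines a rational function $\hat f$ on $V^f$. Let $E$ be the smallest saturated subset of $T^f$ containing $X^f\cap T^f$. One may think of $\hat f$ along $E$ as the continuation of $f$ forced by analyticity off $Z$.

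\begin{theorem}
\label{thm:single}
The function $f$ has an extension $F$ with $S(F)\subset Z$ if and only if the following conditions hold:
\begin{itemize}
\item[(a)] For each $x\in\nu(E)$, there is $F_x\in\Oo_x$ such that $F_x\circ\nu=\hat f$ near every point of $E\cap\nu^{-1}(x)$.
\item[(b)] The function $f^*$ on $X^*=X\cup\nu(E)$, equal to $f$ on $X$ and to $F_x(x)$ at $x\in\nu(E)$, is the restriction of an arc-analytic semialgebraic function on the $\AR$-closure of $X^*$.
\end{itemize}
If $Z\subset X$, then \textup{(b)} may be replaced by the continuity of $f^*$. If \textup{(a)} and \textup{(b)} hold, $X\neq\R^n$ and $\dim Z\leq n-2$, then $F$ can be chosen with $S(F)=Z$.
\end{theorem}

\begin{proof}
Note first that, under (a), the two definitions of $f^*$ agree on $X\cap U$, by continuity of $f$. Write $\hat f=w/q$, where $w,q\in B^f$ and $q$ is not a zero divisor.

Let $F$ be an extension with $S(F)\subset Z$. The germ of $qF-w\in B^f\otimes\M$ vanishes at each point of $X^f\cap T^f$ by the identity principle, and so at each point of $E$ by Lemma~\ref{lem:continuation}. This gives (a), and (b) holds because $f^*=F|_{X^*}$.

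Conversely, assume (a). Let $h$ be an equation of $Z$, and let $e$ and $g$ be associated with $E$ by Proposition~\ref{prop:separation}. After a presentation of $B^f$ is chosen, the equation $e(qF_0-w)=0$ in $B^f\otimes\M$ becomes a linear system in $F_0$ and some auxiliary unknowns. By (a) and \eqref{eq:product}, it is solvable in each $\Oo_x$, $x\in U$. By Lemma~\ref{lem:etale}, it has a solution with $F_0\in\M$. Then $F_0=f^*$ on $\nu(E)=g^{-1}(0)$.

If $Z\subset X$, then $X^*=Z\cup g^{-1}(0)$ is $\AR$-closed, and $f^*$ equals $f$ on $Z$ and $F_0$ off $Z$. In this case $f^*$ is arc-analytic as soon as it is continuous.

Now assume (b) as well. By \cite[Thm.\,1]{AS2}, $f^*$ is the restriction of some $G_0\in\A(\R^n)$. Proposition~\ref{prop:selection} gives $G\in\M$ with $|G-G_0|<h^2$ on $U$. Then $|F_0-G|<h^2$ on $g^{-1}(0)$. By Lemma~\ref{lem:cutoff}, there is $u\in\M$ with $u=F_0-G$ on $g^{-1}(0)$ and $|u|<h^2$ on $U$. Define
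\[
F=\begin{cases}G+u&\text{on }U,\\ G_0&\text{on }Z.\end{cases}
\]
Since $|F-G_0|\leq2h^2$, this function is continuous. It equals $f$ on $X$, and by (M2) it is an extension with $S(F)\subset Z$.

It remains to enlarge $S(F)$ to $Z$. Let $p\neq0$ be a polynomial vanishing on $X$. Let $Z_i$ be an $\AR$-component of $Z$, let $h_i$ be its equation from Proposition~\ref{prop:equation}, and let $g_1,\dots,g_r$ generate the ideal of $\overline{Z_i}^\Zar$. Consider the points $z\in Z_i\setminus S(h_i)$ at which $\overline{Z_i}^\Zar$ is nonsingular and $dg_1(z)\neq0$. After renumbering, they form a set of dimension $\dim Z_i$. Set
\[
Q=h_i^4+\sum_jg_j^2,\qquad G_i=p\,h_i\sqrt{1+g_1^2/Q},
\]
with $G_i=0$ on $Z_i$. By (M1) and (M2), $G_i\in\A(\R^n)$ and $S(G_i)\subset Z_i$. If $G_i$ were analytic at one of the points $z$, then $Q(Q+g_1^2)$ would be the square of a meromorphic germ. Its initial form $Q_0(Q_0+dg_1(z)^2)$, where $Q_0=\sum dg_j(z)^2$, would then be a square. This is impossible: $Q_0$ is semidefinite of rank at least $2$, so it is irreducible over $\R$ and does not divide the second factor. Thus the $\AR$-closed set $S(G_i)$ has dimension $\dim Z_i$, and so it equals $Z_i$.

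We have $Z_i\subset S(F)\cup S(F+G_i)$. By irreducibility, $Z_i\subset S(F+c_iG_i)$ for some $c_i\in\{0,1\}$. The extension $F'=F+\sum c_iG_i$ then satisfies $Z_i\subset S(F')\cup\bigcup_{j\neq i}Z_j$ for each $i$. Hence $S(F')=Z$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

The last assertion of the theorem follows from Theorem~\ref{thm:single}. Put $A=X^\nu\cap T$ and $A_d=A\cap V_d$.

\subsubsection*{Proof of \textup{(ii)}$\Rightarrow$\textup{(i)}}
By Lemma~\ref{lem:coherent}, $A$ is open in $T$. Let $S_X(f)\subset Z$. It suffices to show that $A^f=X^f\cap T^f$ is saturated. Indeed, in Theorem~\ref{thm:single} we then have $E=A^f$ and $X^*=X$, so (a) holds by the identity principle and (b) is trivial.

Let $a\in A_d$, and let $F_x$ be an analytic germ extending $f$ at $x=\nu(a)$. Each $w\in B_d^f$ is integral over $\R[x]$ and is a quotient $P(x,f)/Q(x,f)$ of polynomial expressions, where $Q(x,f)$ has a nowhere dense zero set in $R^f_d$. By the identity principle, the meromorphic germ $P(\nu,F_x\circ\nu)/Q(\nu,F_x\circ\nu)$ at $a$ satisfies the same monic equation as $w$. It is therefore holomorphic, by normality. These germs define a holomorphic section of $V^f\to V$ near $a$, which extends the embedding of $R_d^f$. The section is an open embedding, since $\Spec B^f_d$ is normal of dimension $d$.

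It follows that $A^f$ is open in $T^f$ and maps homeomorphically onto $A$. It is also closed and consists of real points. We may now regard each $w\in B^f$ as a semialgebraic function on $A$, which is locally the restriction of a holomorphic function on $V$.

Consider a Puiseux lifting to $V^f$ of a primitive crossing arc $\gamma$, with one ray in $A^f$. Rotating the parameter, and replacing $\gamma(t)$ with $\gamma(-t)$ if needed, we may assume that this is the ray $s>0$. Then $\gamma$ lies in $X$, and the image of the ray in $V$ is a lifting of $\gamma|_{t>0}$. By (ii), the latter extends to an arc $\beta$ in $X^\nu$ with $\gcd D(\beta)=1$. Say $\beta$ lies in $V_d$. We claim that $\varphi=w\circ\beta$ belongs to $K$ for every $w\in B_d^f$. Granting this, the lifting of $\beta$ to $A^f$ is meromorphic and bounded, so it is an arc. The given Puiseux lifting is this arc composed with a power of $s$, and all its rays lie in $A^f$, as required.

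To prove the claim, let $\Omega=\rho^{-1}(A_d)\cap\widetilde V(\R)$. This set is open in $\widetilde V(\R)$, it is mapped into $X$, and $w\circ\rho$ is Nash on it. The pull-back of $Q(x,f)$ has a nowhere dense zero set $\Sigma$ in $\Omega$. Since $f$ is arc-analytic, $w\circ\rho$ is meromorphic along every arc which lies in $\Omega\setminus\Sigma$ for $t\neq0$. By Lemma~\ref{lem:generic}, for each $j\in D(\beta)$, one of the functions $\varphi(\pm t^j)$ belongs to $K$. The set $D(\beta)$ contains an odd number $m$, so
\[
\varphi(t)=\sum_ic_it^{i/m}
\]
for $t$ of both signs, with the real $m$-th root. If $c_i\neq0$, then $m$ divides $ij$ for every $j\in D(\beta)$, and so $m$ divides $i$. Thus $\varphi\in K$.
\qed

\subsubsection*{Proof of \textup{(i)}$\Rightarrow$\textup{(ii)}}
Let $E$ be the smallest saturated subset of $T$ containing $A$.
\smallskip

\emph{Step 1: if $a\in E$ and $x=\nu(a)$, then $\I_x\subset\pp_a$.}
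As in the classical examples of non-extendable functions on non-coherent sets (cf.\ \cite{FG}), we use a function with a pole that cannot be seen on $X$. Let $g\in\I_x$ be a Nash germ, and put $q(y)=|y-x|^{2N}$. By (E2), there is a Nash function $p$ on $\R^n$ such that $p-g=q\kappa$ near $x$, with $\kappa$ Nash. The function $p/q$ on $X\setminus\{x\}$ coincides with $\kappa$ near $x$, so it defines $f\in\A(X)$ with $S_X(f)=\varnothing$. Let $F$ be an extension given by (i). Then $qF-p\in\M$ has zero germ at each point of $A$, and hence at $a$, by Lemma~\ref{lem:continuation}. Thus $g\in\pp_a+q\Oo_x$. Since $N$ is arbitrary, $g\in\pp_a$ by Krull's theorem. The assertion follows, as $\I_x$ is generated by Nash germs.
\smallskip

\emph{Step 2: $E=A$.}
We show that $E\cap V_d=A_d$ by descending induction on $d$. For $d'>d$, the set $A_{d'}$ is saturated by induction, so $\nu(A_{d'})=\overline{R_{d'}}\cap U$ is the zero set of some $g_{d'}\in\M$. The germ of $g_{d'}$ is zero at each point of $A_{d'}$. On the other hand, $g_{d'}$ has no zeros in $R_d\cap U$. Its germ is therefore non-zero at each point of $A_d$, and so at each point of $E\cap V_d$, by Lemma~\ref{lem:continuation}. This excludes the second alternative in \eqref{eq:alternative} for $a\in E\cap V_d$. By Step~1, $a\in A_d$.

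In particular, the functions $g_d$ exist for all $d$, and $X$ is coherent off $Z$ by Lemma~\ref{lem:coherent}. Let $\gamma$ be a primitive arc in $X$ that crosses $Z$. A continuous lifting of $\gamma|_{t>0}$ to $X^\nu$ is given by a ray of a Puiseux lifting, with $t=s^j$, say. All the rays of the latter lie in $A$, so they are real. This forces the Puiseux lifting to be a real power series in $s^j$. We thus obtain an arc $\beta$ in $X^\nu\cap V_d$, for some $d$. It remains to show that $\gcd D(\beta)=1$. Suppose, to the contrary, that a prime $\ell$ divides every element of $D(\beta)$.
\smallskip

\emph{Step 3: an auxiliary function.}
Embed $V_d$ as a closed subvariety of $\mathbb{A}^{m}$. The arc $\beta$ is primitive. Hence there is a composition $\pi:M\to\R^m$ of blowings-up of points over $\beta(0)$ such that the lifting $\beta^*$ of $\beta$ is an immersion. Embed $M$ in a Euclidean space. After a reparametrization, which does not change $D(\beta)$, there are affine coordinates $(\tau,y)$ in which $\beta^*(t)=(t,y(t))$ and $y(0)=0$.

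The field $L=\bigcup_{\ell\nmid j}K(t^{1/j})$ is henselian. By our assumption and the properness of $\rho$, the points $\beta(t)$ and $\beta(-t)$ of $V(L)$ are not in $\rho(\widetilde V(L))$. The closed image theorem gives an integer $N\geq1$ such that, for every arc $\eta$ in $V_d(\R)$ which lifts to $\widetilde V(\R)$,
\begin{equation}
\label{eq:closed}
\eta(t)-\beta(\pm t^j)=O(t^{jN})\ \Longrightarrow\ \ell\mid j.
\end{equation}
Let $u=y-P(\tau)$, where $P$ is the Taylor polynomial of $y(t)$ of degree $N+1$, and set
\[
\theta=\left(\frac{|u|^{2\ell}+\tau^{2\ell N+2}}{|u|^{2\ell}+\tau^{2\ell N}}\right)^{1/\ell}.
\]
By means of $\pi$, we regard $\theta$ as a Nash function on $\R^m\setminus\{\beta(0)\}$. It is bounded near $\beta(0)$. We have $\theta(\beta(t))\sim|t|^{2/\ell}$, so $\theta\circ\beta\notin K$.

In contrast, $\theta\circ\eta$ extends analytically to $t=0$ for every arc $\eta\not\equiv\beta(0)$ in $V_d(\R)$ which lifts to $\widetilde V(\R)$. To see this, lift $\eta$ to $M$. We may assume that the lifting passes through the origin at $t=0$, and we compute orders along it. If $\ord u\leq N\ord\tau$, then the numerator and the denominator have the same order. Otherwise, reparametrize so that $\tau=\pm t^j$. Then $\eta(t)-\beta(\pm t^j)=O(t^{jN})$, and $\ell\mid j$ by \eqref{eq:closed}. The orders of the numerator and the denominator are then multiples of $2\ell$. In both cases the fraction is a positive unit times a power of $t^{2\ell}$, and its $\ell$-th root is analytic.
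\smallskip

\emph{Step 4: a function that does not extend.}
Choose a polynomial $q$ which vanishes on $\Sing(Y_d)$ but on no component of $Y_d$, and such that $qB_d$ lies in the image of $\R[x]$. Let $h$ be an equation of $Z$, and put
\[
c_0=h\prod_{d'\neq d}\frac{g_{d'}}{1+g_{d'}^2},\qquad c=qc_0,
\]
both extended by zero on $Z$. These functions are arc-analytic, and analytic off $Z$. The germ of $c$ is non-zero at each point of $A_d$. A point $x\in X$ with $c(x)\neq0$ has a unique preimage $a$ in $V_d(\C)$, and $a\in A_d$. Set $f(x)=c(x)\theta(a)$ at such points, and $f=0$ at the other points of $X$. Then
\begin{equation}
\label{eq:f}
f\circ\nu=(c\circ\nu)\,\theta\quad\text{on }A_d.
\end{equation}

An arc in $X$ along which $c\not\equiv0$ lies in $Y_d$ but not in $\Sing(Y_d)$, so it lifts to $V_d(\R)$ and to $\widetilde V(\R)$. By Step~3, $f\in\A(X)$. Next, let $x\in X\cap U$. By \eqref{eq:product}, some element of $B_d\otimes\Oo_x$ has germ $\theta$ at the real points over $x$ and germ $0$ at the others. Its product with $q$ is the image of some $G\in\Oo_x$, and $f=c_0G$ on $X$ near $x$. Hence $S_X(f)\subset Z$.

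Let $F$ be an extension given by (i). By \eqref{eq:f} and the identity principle, $(F\circ\nu)/(c\circ\nu)=\theta$ as germs at each point of $A_d$. Lemma~\ref{lem:continuation}(2) now gives $\theta\circ\beta\in K$, a contradiction.
\qed

\section{Some applications and examples}
\label{sec:applications}

Every extension $F$ of $f$ satisfies $S(F)\supset\overline{S_X(f)}^{\AR}$. We first determine the sets on which equality can always be achieved.

\begin{corollary}
\label{cor:optimal}
For an $\AR$-closed set $X$ in $\R^n$, the following are equivalent:
\begin{itemize}
\item[(i)] Every $f\in\A(X)$ has an extension $F$ with $S(F)=\overline{S_X(f)}^{\AR}$.
\item[(ii)] $X$ is coherent and has index one along every primitive arc in $X$.
\end{itemize}
These conditions hold if $X$ is locally a finite union of analytic submanifolds. If $X$ is a Nash manifold, then every $f\in\A(X)$ has an extension with $S(F)=S(f)$.
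\end{corollary}

\begin{proof}
Condition (i) says that Theorem~\ref{thm:main}(i) holds for every $Z$, so it follows from (ii). For the converse, take $Z=\varnothing$, and then $Z=\{\gamma(0)\}$ for a primitive arc $\gamma$ in $X$.

A set whose germs are finite unions of submanifold germs is coherent. By Lemma~\ref{lem:coherent}, each $\Gamma_a$ with $a\in X^\nu$ is the complexification of one of these submanifolds. So $V$ is smooth at $a$, and $\nu$ identifies the germ of $X^\nu$ at $a$ with that submanifold. A continuous lifting of $\gamma|_{t>0}$ tends to such a point $a$. Hence it extends to an arc $\beta$ in $X^\nu$, and $1\in D(\beta)$. Finally, on a Nash manifold, $S_X(f)=S(f)$ is $\AR$-closed.
\end{proof}

For arbitrary $X$, we obtain the following sharpening of \cite[Rem.\,2]{AS2}.

\begin{corollary}
\label{cor:general}
Let $X$ be an $\AR$-closed set of dimension $k$, and let
\[
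\Sigma=X\cap\Bigl(\Sing(\overline{X}^\Zar)\cup\overline{\Reg_{<k}(X)}^\Zar\Bigr).
\]
Every $f\in\A(X)$ has an extension $F$ with $S(f)\subset S(F)\subset S(f)\cup\Sigma$. In particular, $F$ is Nash on $\R^n\setminus X$.
\end{corollary}

\begin{proof}
By \cite[Lemma\,1]{AS2}, $X$ coincides with its Zariski closure near each point of $X\setminus\Sigma$. Hence $X\setminus\Sigma\subset R_k$. An arc in $X$ which is not contained in $\Sigma$ therefore has a unique lifting to $X^\nu$, and this lifts to an arc in a connected component $\widetilde X$ of $\widetilde V(\R)$. By arc-symmetry, $\widetilde X$ is mapped into $X$. The non-analyticity locus of the pull-back of $f$ to $\widetilde X$ is arc-symmetric. It follows that $Z=S(f)\cup\Sigma$ is $\AR$-closed. This set contains $S_X(f)$, and by the above it satisfies Theorem~\ref{thm:main}(ii).
\end{proof}

In the next two examples we use the fact that the partial derivatives of $F\in\A(\R^n)$ are meromorphic along every arc not contained in $S(F)$ (see \cite[Prop.\,3.2]{KP}).

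\begin{example}
\label{ex:surface}
The surface $X=\{y^3=zx^3\}\subset\R^3$ is the graph of $y=xz^{1/3}$. It is an analytic manifold except at the origin. The continuous function $f=xz^{2/3}$ on $X$ vanishes on the $z$-axis and equals $y^2/x$ elsewhere. So $f\in\A(X)$, $S_X(f)\subset\{0\}$, and $S(f)=\varnothing$.

Nevertheless, $S(F)$ contains the whole $z$-axis for every extension $F$. Otherwise $F$ would be analytic at $(0,0,t)$ for small $t\neq0$, and differentiating $F(x,xt^{1/3},t)=xt^{2/3}$ at $x=0$ would give
\[
\frac{\partial F}{\partial x}(0,0,t)+t^{1/3}\,\frac{\partial F}{\partial y}(0,0,t)=t^{2/3}.
\]
But $1,t^{1/3},t^{2/3}$ are linearly independent over $K$. This answers \cite[Problem\,1]{AS2} in the negative. Here $\Sigma$ is the $z$-axis, so the upper bound in Corollary~\ref{cor:general} cannot be lowered.
\end{example}

\begin{example}
The index condition does not follow from coherence. Let
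\[
X=\{(x,y,w,z)\in\R^4:\ x^3+zy^3+z^2w^3=0\}.
\]
The complex hypersurface is singular only along two lines, so it is normal. As $X$ is the graph of a continuous function of $(y,w,z)$, its nonsingular points are dense in it. Thus $X^\nu=X$, and $X$ is coherent by Lemma~\ref{lem:coherent}.

Along an arc in $X$ with $xz\not\equiv0$, the order of $z$ is divisible by $3$, for otherwise the non-zero terms of the equation would have distinct orders. Hence $f=xz^{1/3}$ belongs to $\A(X)$, and $S_X(f)\subset\{z=0\}$. For $t\neq0$, the slice $X\cap\{z=t\}$ is a cone which spans $\R^3$. So an extension $F$ which is analytic at $(0,0,0,t)$ has $\partial F/\partial x=t^{1/3}$ there. As before, $S(F)$ contains the $z$-axis.
\end{example}

\begin{example}
Among the sets $S(F)$ for a given $f$, there need not be a least one. Let $p_0=z(x^2+y^2)-x^3$, and let $X_0\subset\R^3$ be the closure of the two-dimensional part of $p_0^{-1}(0)$. It is $\AR$-closed, and by Proposition~\ref{prop:equation} it has an equation $h_0$ which is analytic off the origin. Let $X_1,p_1,h_1$ be the translates of $X_0,p_0,h_0$ by $(0,0,1)$. Define $f=0$ on $X_0$ and $f=z(z-1)$ on the disjoint set $X_1$. The functions
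\[
z(z-1)\,\frac{h_0^2}{h_0^2+p_1^2}\qquad\text{and}\qquad z(z-1)\,\frac{p_0^2}{p_0^2+h_1^2},
\]
extended by continuity, are extensions of $f$ which are analytic off $(0,0,0)$ and off $(0,0,1)$, respectively. There is no analytic extension, since it would have to equal both $0$ and $z(z-1)$ on the $z$-axis (cf.\ \cite[Rem.\,3]{AS2}).
\end{example}

\end{document}
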